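\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[a4paper]{geometry}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bi}{\mathcal{B}_\infty}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Res}{Res}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\theoremstyle{remark}
\newtheorem*{Rems}{Remarks}
\numberwithin{equation}{section}

\title[The optimal error exponent for non-simple geodesics]{The optimal error exponent for Weil--Petersson averages over non-simple closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
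Let $\gamma$ be a primitive loop with $k\geq1$ self-intersections on a surface of fixed topology. Le Guilloux showed that the Weil--Petersson density of the lengths of geodesics of type $\gamma$ is a polynomial, up to an error which decays exponentially on average at an unspecified rate. We prove that this error is $O(\ell^ce^{-\ell/(2k)})$, and that the exponent $1/(2k)$ is best possible for every $k\geq2$. In fact every rate of decay occurring in the density is a rational number of denominator at most $2k$. The proof builds a Pochhammer cycle out of Teichm\"uller space by bending, and bounds the denominators by a count on the graph drawn by $\gamma$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Fix $(g,n)$ with $3g-3+n>0$ and boundary lengths $\mathbf{L}_n\in\R_{\geq0}^n$. Let $\mathbb{E}$ be the Weil--Petersson expectation on the moduli space $\mathcal{M}_{g,n}(\mathbf{L}_n)$, whose volume is $V_{g,n}(\mathbf{L}_n)$. A loop $\gamma$ on $S_{g,n}$, with mapping class group orbit $\mathcal{O}_\gamma$, has a density $V_\gamma$ characterised by
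\[
\mathbb{E}\Big[\sum_{\gamma'\in\mathcal{O}_\gamma}\varphi(\ell_{\gamma'})\Big]=\frac{1}{V_{g,n}(\mathbf{L}_n)}\int_0^\infty\varphi(\ell)V_\gamma(\ell)\,\dd\ell
\]
for all test functions $\varphi$. Le Guilloux \cite[Theorem 1.1]{LG} found a polynomial $P_\gamma$ of degree $6g-7+2n$ and some $\lambda_\gamma\in(0,1)$ such that
\begin{equation}\label{eq:LG}
\int_0^m e^\ell\,|V_\gamma(\ell)-P_\gamma(\ell)|\,\dd\ell=O\big((1+m)^ce^{(1-\lambda_\gamma)m}\big).
\end{equation}
We determine the best exponent in terms of the minimal number of self-intersections of $\gamma$. Constants may depend on $\gamma$, $g$, $n$ and $\mathbf{L}_n$.

\begin{Theo}\label{thm:main}
Let $\gamma$ be a primitive loop on $S_{g,n}$ with $k\geq1$ self-intersections, filling a subsurface of genus $h$, and let
\[
K=\min\{2k,\ 2k+4-4h\}.
\]
After modification of $V_\gamma$ on a null set, there is a constant $c$ such that
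\[
V_\gamma(\ell)=P_\gamma(\ell)+O\big(\ell^ce^{-\ell/K}\big)\qquad(\ell\to\infty).
\]
In particular \eqref{eq:LG} holds with $\lambda_\gamma=1/(2k)$. More precisely, let $\Lambda_K$ be the set of positive rationals of denominator at most $K$. There are polynomials $P_{\gamma,\lambda}$ of bounded degree such that, for all large $\ell$,
\begin{equation}\label{eq:series}
V_\gamma(\ell)=P_\gamma(\ell)+\sum_{\lambda\in\Lambda_K}P_{\gamma,\lambda}(\ell)e^{-\lambda\ell},
\end{equation}
with absolute and uniform convergence.
\end{Theo}

\begin{Theo}\label{thm:sharp}
Let $(g,n)\neq(1,1)$ and $k\geq2$. There is a primitive loop $\gamma$ on $S_{g,n}$ with $k$ self-intersections such that $P_{\gamma,1/(2k)}\neq0$ for every $\mathbf{L}_n$.
\end{Theo}

Let $N_\gamma(a)$ count the geodesics of $\mathcal{O}_\gamma$ of length at most $a$. Integrating \eqref{eq:series} gives the sharp form of \cite[Corollary 1.2]{LG}.

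\begin{Cor}
For $\gamma$ as in Theorem \ref{thm:main}, there is a polynomial $Q_\gamma$ of degree $6g-6+2n$ such that
\[
\mathbb{E}[N_\gamma(a)]=Q_\gamma(a)+O\big(a^ce^{-a/(2k)}\big).
\]
For the loops of Theorem \ref{thm:sharp}, the error is not $o(e^{-a/(2k)})$.
\end{Cor}

\begin{Rems}
By Theorem \ref{thm:sharp}, no exponent works for all loops on a given closed surface. On the other hand, a loop which cuts a closed surface into a single disc has $K=2$, whatever the genus. Optimality refers to the class of all loops with $k$ self-intersections: an individual loop may have a better exponent. Non-primitive loops are covered by the identity $V_{\gamma^m}(\ell)=V_\gamma(\ell/m)/m$.
\end{Rems}

\subsection{Links with earlier work}

For simple $\gamma$, the density is a polynomial by Mirzakhani's integration formula \cite{Mir07}. For general $\gamma$, she found the leading term of $\mathbb{E}[N_\gamma(a)]$ \cite{Mir16}. Densities of non-simple geodesics were introduced by Anantharaman and Monk \cite{AM}, who study their expansion in large genus.

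The closest work is \cite{LG}. As reported there after Corollary 1.2, an explicit computation gives the exponent $1/2$ for figure-eight loops, whereas the general method of that paper may only give $1/4$. The case $k=1$ of Theorem \ref{thm:main} recovers $1/2$. From \cite{LG} we use the integration formula, the degree of $P_\gamma$ and the polynomial growth of $\mathbb{E}[N_\gamma(a)]$.

\subsection{Bending and Pochhammer cycles}

The rates of decay correspond to the poles of the Laplace transform
\[
Z(s)=\int_0^\infty e^{-s\ell}V_\gamma(\ell)\,\dd\ell,\qquad\Re s>0.
\]
For Euler--Mellin integrals, the possible poles can be read on a Newton polytope \cite{BFP}. Here such a polytope would depend on a choice of coordinates, and we argue intrinsically instead.

Near each point at infinity of Teichm\"uller space, we find a $2\pi$-periodic bending deformation which adds approximately $\ii\sigma t$ to the length of $\gamma$, for an integer $1\leq\sigma\leq K$. This is the main step, carried out in Section \ref{S4}. These deformations can be composed where their domains overlap, much like the local circle actions of Cheeger and Gromov \cite{CG}. In Section \ref{S5} they turn the domain of integration into a compact cycle, at the cost of factors $1-e^{2\pi\ii\sigma s}$. This imitates Pochhammer's contour; see \cite[\S6]{Beu} for its version in higher dimension. The idea of labelling the faces of $\gamma$ was suggested by the Feynman rules of JT gravity with matter \cite{JKMS}, on which the proof does not rely.

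\section{The Teichm\"uller space of the filled surface}

\subsection{Integration formula}

Let $\Sigma$ be the surface filled by $\gamma$. A component of $\partial\Sigma$ is \emph{fixed} if it is peripheral in $S_{g,n}$. Two components are \emph{glued} if they are isotopic in $S_{g,n}$. The remaining ones are \emph{free}.

Let $\B$ be the space of marked hyperbolic structures on $\Sigma$ in which fixed components have their prescribed lengths and glued components have equal lengths. Its dimension is denoted by $d$. The variable boundary lengths form a vector $y\in\R_{\geq0}^N$, a zero length meaning a cusp. Let $\Omega$ be the product of $\dd y_1\cdots\dd y_N$ and the Weil--Petersson volume form at fixed $y$. By \cite[Theorem 2.8]{LG},
\begin{equation}\label{eq:int}
\int_0^\infty\varphi(\ell)V_\gamma(\ell)\,\dd\ell=\int_\B\varphi(\ell_\gamma)\,W(y)\,\Omega,
\end{equation}
where $W$ is a positive multiple of $y_1\cdots y_N$ times a product of Weil--Petersson volumes. Thus $W$ is a non-zero polynomial with non-negative coefficients, odd in each variable.

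We take as coordinates the $e^{y_j/2}$ and the holonomy matrices of generators of $\pi_1\Sigma$, normalised by prescribing three fixed points. Then $\B$ is a closed semi-algebraic manifold with corners. Since $\gamma$ fills, the semi-algebraic function $e^{\ell_\gamma}$ is proper on $\B$. The \L ojasiewicz inequality \cite[\S2.6]{BCR} gives the following.
\begin{itemize}
\item[(G)] A continuous semi-algebraic function on a closed semi-algebraic subset of $\B\times(S^1)^r$ is $O(e^{C\ell_\gamma})$ for some $C$.
\end{itemize}

Let $\mathcal{R}$ be the set of pairs $(\rho,y)$, with $\rho\colon\pi_1\Sigma\to\mathrm{PSL}_2(\C)$ and $y\in\C^N$, subject to two conditions. First, the image of $\rho$ contains a loxodromic element and preserves no geodesic, so that its centraliser is trivial. Second, each boundary component $\beta$ has non-trivial holonomy of trace $\pm2\cosh(y_\beta/2)\neq0$, where $y_\beta$ is the corresponding entry of $y$ or $\mathbf{L}_n$.

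Then $\mathcal{R}$ is a complex manifold of dimension $d+3$. The Goldman form \cite{Gol,GHJW} extends $\Omega$ to a holomorphic $d$-form on $\mathcal{R}$, which is basic for the action by conjugation. For every local conjugation-invariant holomorphic function $\psi$, the form $\psi\Omega$ is closed, since a basic holomorphic form of degree $d+1$ vanishes.

\subsection{Points at infinity and limit trees}

Orient $\partial\Sigma$ with $\Sigma$ on its left, and write $\beta^+$ for the attracting end of a lift $\beta$ of a non-fixed boundary component. A \emph{curve} is either a non-peripheral closed geodesic or an \emph{arc}, that is, a geodesic whose lifts join two points of the form $\beta^+$. A \emph{line} is a lift of a curve to $\mathbf{H}^2$. All arcs spiral in the same sense, so two curves cross finitely many times.

Consider the following countable family of functions $u$ on $\B$: the exponentials of lengths, and the absolute cross-ratios of four distinct ends of lines. By (G), each ratio $\log u/\ell_\gamma$ is bounded. Let $\Bi$ be the set of limits of $(\log u/\ell_\gamma)_u$ as $\ell_\gamma\to\infty$, in the product topology. It is compact and metrisable.

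It also has finite topological dimension, by Bergman's argument \cite{Ber}. Any $d+1$ of the functions $u$ satisfy a polynomial relation, in which two monomials must have the same growth rate. Hence each finite projection of $\Bi$ lies in a finite union of subspaces of dimension at most $d$, and $\Bi$ is the inverse limit of these projections.

For $\omega\in\Bi$, let $\omega(\delta)$ be the limit of $\ell_\delta/\ell_\gamma$. A closed geodesic $\delta$ is \emph{long} at $\omega$ if $\omega(\delta)>0$. An arc is long if the boundary components to which it spirals are long.

Choose a sequence $X\to\omega$ in $\B$. The planes $\mathbf{H}^2$, rescaled by $1/\ell_\gamma(X)$, have as ultralimit a real tree $T$ with an action of $\pi_1\Sigma$ \cite{Bes,Pau}. By (G), each line converges to a bi-infinite geodesic of $T$, which is the axis in the case of a long closed curve. A \emph{turn} is a pair of distinct directions at a point of $T$. We use two elementary facts.
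\begin{itemize}
\item[(T1)] Two lines which cross in $\mathbf{H}^2$ meet in $T$ along a compact segment, and their crossing point converges to its midpoint. Indeed, if $\theta$ is their angle, a point of one at distance $t$ from the crossing is at distance $\operatorname{arsinh}(\sin\theta\sinh t)$ from the other. We call the crossing \emph{sharp} if the segment is a point, and \emph{flat} otherwise. At a flat crossing, $\sin\theta\to0$.
\item[(T2)] The directions of lines at a point of $T$ are cyclically ordered. Indeed, if two ends lie in one direction and two other ends do not, the geodesics joining these pairs have disjoint limits, hence do not cross. Two turns are \emph{linked} if their four directions are distinct and alternate. Two lines cross sharply exactly when they have linked turns. Since no line crosses a boundary geodesic, a turn of a long boundary geodesic is linked with no turn of a line.
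\end{itemize}

\section{Bending near infinity}

\subsection{Admissible pairs}

A \emph{multicurve} is a finite family of simple curves, any two of which are disjoint or equal. A \emph{pair} $H=(\alpha^+,\alpha^-)$ consists of two multicurves such that the number of ends of $\alpha^+$ minus that of $\alpha^-$ is the same on any two glued boundary components.

\begin{Def}
Let $\omega\in\Bi$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H$ \emph{spares} a long curve $\delta$ at $\omega$ if each turn linked with a turn of a lift of $\delta$ is taken by as many lifts of $\alpha^+$ as of $\alpha^-$. It spares a pair $H'$ if it spares every curve of $H'$.
\item $H$ is \emph{admissible} at $\omega$ if its curves are long, all crossings of $\alpha^+$ with $\alpha^-$ are flat, and $H$ spares $\gamma$.
\item An admissible pair is \emph{central} at $\omega$ if it is spared by every pair admissible at $\omega$.
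\end{enumerate}
\end{Def}

At a flat crossing of a line with a lift of $\gamma$, orient both in the same way along their common segment. Give the crossing the sign $+1$ if the line passes from the right of $\gamma$ to its left, and $-1$ otherwise. The \emph{slope} $\sigma(H)\in\Z$ of an admissible pair is the signed number of flat crossings of $\alpha^+$ with $\gamma$, minus that of $\alpha^-$.

\begin{Lem}\label{lem:open}
Sparing a given curve, and being admissible with a given slope, are open conditions on $\omega$. They do not depend on the sequence defining $T$.
\end{Lem}

\begin{proof}
Place a lift of $\delta$ at $(0,\infty)$. Up to its stabiliser, finitely many lifts $(-a,b)$ of $\alpha^\pm$ cross it. Such a crossing is flat when $\lim\log(a/b)/\ell_\gamma\neq0$, and the sign of this limit determines the sign of the crossing. Two sharply crossing lines have the same turn there exactly when
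\[
|1-a'/a|+|1-b'/b|=O(e^{-\varepsilon\ell_\gamma})\quad\text{for some }\varepsilon>0 .
\]
These are open conditions on the coordinates of $\omega$. If $H$ spares $\delta$, match each sharply crossing lift of $\alpha^+$ with a lift of $\alpha^-$ having the same turn. At nearby points, two matched lines are both sharp with the same turn, or both flat with the same sign.
\end{proof}

\subsection{Composition of bendings}

Given a representation, the \emph{axis} of a line is the geodesic of $\mathbf{H}^3$ joining the attracting fixed points that correspond to its two ends, provided these exist and are distinct. \emph{Bending} a multicurve by the angle $t$ inserts in the holonomy, at each crossing with one of its lifts, the rotation of angle $t$ about the axis of that lift \cite{EM,Bon}. This is the twist, or the shear in the case of arcs, with parameter $\ii t$. We choose its sense so that a real twist lengthens $\gamma$ at a positive flat crossing.

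Let $\Phi_H^t$ consist in bending $\alpha^+$ by $t$ and then $\alpha^-$ by $-t$. On representations it is $2\pi$-periodic in $t$. Each end of an arc changes the complex length of its boundary component by $\pm\ii t$, always with the same sign, because the inserted rotation fixes the attracting point. Boundary components receiving no arc keep their conjugacy class. Thus $\Phi_H^t$ acts on $y$ by $y\mapsto y+\ii tv_H$, with $v_H\in\Z^N$. Bending is reversible and preserves the property of leaving a geodesic invariant. So $\Phi_H^t$ maps $\mathcal{R}$ to $\mathcal{R}$ wherever it is defined.

\begin{Prop}\label{prop:bend}
Let $H_1,\dots,H_r$ be admissible at $\omega$, with $H_i$ sparing $H_j$ for $i<j$. For $X\in\B$ close to $\omega$, the representation $\rho=\Phi_{H_r}^{t_r}\cdots\Phi_{H_1}^{t_1}(X)$ is defined for all $t\in\R^r$. Uniformly in $t$,
\[
\operatorname{tr}\rho(\gamma)=\pm\exp\Big(\frac12\Big(\ell_\gamma(X)+\ii\sum_j\sigma(H_j)t_j\Big)\Big)\,(1+o(1))\qquad(X\to\omega).
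\]
\end{Prop}

\begin{proof}
It suffices to work along a sequence on which $t$ modulo $2\pi$ and all crossing angles converge. Call a crossing \emph{visible} if the sine of its angle does not tend to $0$. Visible crossings are sharp. List the multicurves $\alpha_1^+,\alpha_1^-,\alpha_2^+,\dots$ as $A_1,\dots,A_{2r}$, and put $A_{2r+1}=\gamma$.

After $m$ bendings, the holonomy of $\xi\in\pi_1\Sigma$ based at $z\in\mathbf{H}^2$ is $B(z,\xi z)\rho_X(\xi)$. Here $B$ is an ordered product of rotations along any generic path. There is one factor for each point $w$ where the path crosses a lift $L$ of some $A_j$ with $j\leq m$. This factor rotates about the axis $L^w$ of $L$ for the holonomy at stage $j-1$ based at $w$. We prove the following claim by induction on $m$.

\smallskip
\emph{Let $L$ be a lift of $A_{m+1}$. If $w\in L$ stays at a distance bounded below from the visible crossings of $L$ with $A_1,\dots,A_m$, then $L^w$ is defined, and it has the same limit as $L$ when seen from $w$.}
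\smallskip

The case $m=0$ is trivial. In general, follow $L$ from $w$, going around each visible crossing by a half-circle of small fixed radius. Only boundedly many lines meet such a half-circle, since each of them crosses nearby one of the two lines forming the visible crossing. Passing to a subsequence and shrinking the radius, we may assume that their limits all pass through the centre. The induction hypothesis then applies to every rotation met along our path.

By the sparing assumption, the lines whose limit is transverse to $L$ come in couples, with the same limit and opposite bending angles. Their rotations cancel in the limit. All other rotations converge to rotations about $L$. In frames moving along $L$, the transport is therefore a product of boundedly many matrices
\[
\operatorname{diag}(e^{l/2},e^{-l/2})\quad(l\geq0)\qquad\text{and}\qquad\operatorname{diag}(e^{\ii\vartheta/2},e^{-\ii\vartheta/2})+o(1).
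\]

Suppose $L$ covers a closed curve, of length $\ell\to\infty$. The product over one period is
\[
e^{\ell/2}\big(\operatorname{diag}(e^{\ii\Theta/2},0)+o(1)\big),
\]
where $\Theta$ is the sum of the angles $\vartheta$. It is loxodromic, and its attracting point tends to the forward end of $L$. The same holds backwards, which proves the claim.

Suppose $L$ covers an arc. Follow it into a thin neighbourhood of the boundary geodesic $\beta$ to which it is asymptotic. All lines meeting this neighbourhood end at $\beta^+$. By induction on the stage, the rotations inserted there fix $\beta^+$, so that $\beta^+$ remains the attracting point of the holonomy based there. The product above carries it to a point tending to the end of $L$, which again proves the claim.

Finally take $m=2r$. The half-circles do not change algebraic intersection numbers, and matched sharp crossings cancel. Hence $\Theta=\sum_j\sigma(H_j)t_j$, and the trace estimate follows.
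\end{proof}

\section{Pairs of small slope}\label{S4}

\subsection{Bands, nodes and folds}

Fix $\omega\in\Bi$ and a sequence converging to it. Perturb any multiple points of the geodesic $\gamma$ into double points. A loop has finitely many minimal configurations \cite{HS}, so along a subsequence we obtain a fixed graph $\Gamma\subset\Sigma$. It has $k$ vertices, $2k$ edges and $F=k+2-2h$ faces. Each face is a disc or a boundary annulus. In the limit we get an equivariant map $\widetilde\Gamma\to T$ which is monotone on each lift of $\gamma$.

An edge whose image has positive length is a \emph{band}. The components of the union of the vertices and the other edges are the \emph{nodes}. We may also subdivide a band, creating a trivial node. A lifted node is mapped to a point of $T$, and each band leaving it has a direction there. Its \emph{strands} are the lifts of $\gamma$ passing through it. By (T1) and (T2), two strands which cross inside the node have equal or linked turns.

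Orient the boundary of each face with the face on its right. Each oriented band $P$ then has a successor $P'$ among the bands of that boundary, and we write $\bar P$ for its reverse. The passage from $P$ to $P'$ is a \emph{corner}. It is a \emph{fold} if its image in $T$ backtracks, and \emph{regular} otherwise. A face with at least one band and no fold is \emph{straight}.

\begin{Lem}\label{lem:nodes}
\begin{enumerate}[label=\textup{(\roman*)}]
\item A turn linked with the turn formed by two bands of a lifted node is linked with the turn of a strand of this node.
\item The turn of a regular corner is linked with no turn of a lift of $\gamma$.
\item There are at most $2k$ folds. If there are exactly $2k$, each node is a tree with two regular corners or has no regular corner.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) This is clear if all strands have the same turn. Otherwise, let $\tau$ be a turn linked with no strand. It divides the circle of directions into two closed arcs, and the turn of each strand lies in exactly one of them. Linked turns lie in the same arc. Since the node is connected, all its directions lie in one arc.

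(ii) Suppose a lift $L$ of $\gamma$ has a turn linked with that of the corner. By (i) and monotonicity, $L$ is a strand of the same node. Push the corner into its face and prolong it by the two rays of $\gamma$ starting with its bands. This path misses $L$, because the rays go in directions which $L$ does not take. So $L$ does not separate its ends, a contradiction.

(iii) A node with $j$ vertices of $\Gamma$ and first Betti number $b$ has $2j+2-2b$ corners. If $b=0$, at least two of them are regular, since its bands have at least two directions. So a node has at most $2j$ folds, with equality only in the stated cases.
\end{proof}

We also need some paths across the faces. Cut the boundary of a face at its folds, and tighten its image in $T$ cyclically. Each cancellation removes a backtrack or exhausts a piece, so the process is finite.
\begin{itemize}
\item For each couple of cancelled segments, join two generic points with the same image by a \emph{bridge} across the face. We map the bridge to that point of $T$.
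\item If some segments remain, the face contains a long boundary component $\beta$, and they run positively along its axis. From a generic point of each, draw a \emph{tail} spiralling to $\beta$. We map the tail to the ray towards $\beta^+$.
\end{itemize}
Bridges and tails can be drawn disjointly, and we subdivide the bands at their feet. Every straight face has a tail.

A tail \emph{follows} or \emph{opposes} $\gamma$ according as the oriented band carrying it does. We say that we are in the \emph{oriented case} if all tails are of the same kind and, at each lifted node, all bands by which $\gamma$ leaves have the same direction. In that case all bands by which $\gamma$ enters a lifted node also share a direction, and we erase all bridges and tails.

\subsection{A linear system producing central pairs}

Introduce integer unknowns $a(P)$, $b(P)$ for each oriented band, and $\phi(e)$ for each unoriented band. They will count strands added on the right of $P$ at its beginning, strands added on the right of $P$ at its end, and strands crossing $e$. We impose three conditions.
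\begin{itemize}
\item[(C1)] $a(P')=-b(P)$ at a fold. At a regular corner which is not the foot of a bridge or tail, $a(P')=b(P)$.
\item[(C2)] At a foot, put $\nu=b(P)-a(P')$. Then $\nu$ is the same at both feet of a bridge, and the sum of $\nu$ over the tails is the same for two glued boundary components.
\item[(C3)] $a(P)-b(P)=\phi(e)$ for both orientations $P$ of $e$.
\end{itemize}

\begin{Prop}\label{prop:system}
For each integer solution there is a central pair at $\omega$ of slope $\sum_e\phi(e)$.
\end{Prop}

\begin{proof}
We consider paths made of bands, bridges, tails and passages through neighbourhoods of nodes. Such a path is \emph{legal} if its image in $T$ never backtracks. A passage is legal when its two ends have different directions.

\emph{Step 1: each regular corner, bridge and tail is used by a finite system of legal loops and arcs.}
Let $x,x'$ be the band ends joined by a regular corner, and let $xu$, $x'u'$ be the passages of the corresponding strands. In two copies of $\gamma$, replace these passages by the corner $xx'$ and a passage $uu'$. This is legal unless $u$ and $u'$ have the same direction. In that event the node has several turns, so the turn of $xu$ is linked with that of some strand $vv'$. We then use three copies of $\gamma$ and the passages $xx'$, $uv$, $u'v'$.

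Next take a bridge, or two copies of a tail, and prolong the two loose ends legally along $\gamma$. If they travel in opposite senses, join them. If not, recall that we are not in the oriented case. One possibility is that there are tails of both kinds, through which the ends can exit. The other is that some node has two outgoing bands with different directions, and hence also two such incoming bands. At that node either sense of travel can be legally reversed.

\emph{Step 2: removing crossings.}
Take the union of these systems and of two more copies of $\gamma$. Draw the chosen corners, bridges and tails in the faces, and use parallel strands in the bands, at least one on each side of $\gamma$ at each end. All crossings of the system then occur between the remaining passages.

At a crossing of two passages with directions $p\neq q$ and $p'\neq q'$, one of the smoothings $\{pp',qq'\}$ and $\{pq',qp'\}$ is legal. At a self-crossing with loop $\xi$, the passage has directions $p\neq\xi q$. Deleting the loop gives $(p,q)$ and reversing it gives $(p,\xi^{-1}q)$. One of these is legal, since $p=q=\xi^{-1}q$ would imply $p=\xi q$.

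After finitely many smoothings we have an embedded legal system. Let $\alpha^-$ consist of a large number of parallel copies of it.

\emph{Step 3: surgery.}
At each regular corner add $a(P')$ copies of the corner, and along each bridge or tail add $\nu$ copies of it. A negative number means removal. At a fold, $\bar P$ and $P'$ have the same direction. There we slide $|b(P)|$ ends of passages along the corner, from one band to the other, so that $P$ gains $b(P)$ of them. None of these changes meets $\gamma$.

By (C3), both ends of each band still receive equally many strands. Joining them in order gives an embedded legal system $\alpha^+$. We discard boundary-parallel loops, which cross nothing. Then $\alpha^\pm$ represent multicurves of long curves, whose limit lines are the images of the legal paths. By (C2), $H=(\alpha^+,\alpha^-)$ is a pair.

\emph{Step 4: verification.}
By (T2) and Lemma \ref{lem:nodes}(ii), which also applies at interior points of bands, a turn of $\alpha^\pm$ linked with $\gamma$ comes from one of the passages common to $\alpha^+$ and $\alpha^-$. So $H$ spares $\gamma$.

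By (T2) and Lemma \ref{lem:nodes}(i), a turn of a line which is linked with $\alpha^\pm$ is also linked with $\gamma$. So every pair sparing $\gamma$ spares $H$. In particular, a turn of $\alpha^+$ linked with $\alpha^-$ would itself be a turn of $\alpha^-$, which is impossible since $\alpha^-$ is embedded. Thus $H$ is admissible and central.

The sign of a flat crossing is the algebraic intersection number of two lifts, oriented alike along their common segment. So the slope may be computed from our representatives. A crossing with $\gamma$ in a node contributes a term which depends only on the passage, and these terms cancel between $\alpha^+$ and $\alpha^-$. In the band $e$, the net number of strands passing from right to left has increased by $\phi(e)$.
\end{proof}

\subsection{Bounding the slope}

One family of loops needs separate treatment. We call $\gamma$ a \emph{chain} if $\Sigma$ is planar and the following hold.
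\begin{itemize}
\item The graph $\Gamma$ is obtained from nested circles $c_0,\dots,c_k$ by joining each to the next by one crossing. Its faces are $f_0,\dots,f_{k+1}$, where $c_i$ separates $f_i$ from $f_{i+1}$.
\item The face $f_0$ contains a free boundary component, and $f_k$, $f_{k+1}$ contain two glued components.
\end{itemize}
The boundary of every face of a chain contains an essential loop. Perturbing a multiple point would create a small contractible face. Hence this configuration occurs on an open and closed subset of $\B$, and so on all of $\B$. In particular the $c_i$ do not depend on $\omega$.

For a chain, let $\E\subset\Bi$ be the closed set where no boundary component in $f_1,\dots,f_{k-1}$ is long and
\begin{equation}\label{eq:E}
\omega(c_0)=\dots=\omega(c_{k-1})=2\omega(c_k),\qquad\omega(\gamma)=(2k+1)\,\omega(c_k).
\end{equation}
If $\gamma$ is not a chain, let $\E=\emptyset$.

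\begin{Prop}\label{prop:key}
At every $\omega\notin\E$ there is a central pair of slope in $\{1,\dots,K\}$.
\end{Prop}

\begin{proof}
The slopes given by Proposition \ref{prop:system} form a subgroup of $\Z$. Suppose that it lies in $q\Z$ for some $q>K=\min\{2k,2F\}$. We show that $\omega\in\E$.

\emph{Step 1: labels.}
The group $\R/q\Z$ is divisible. So there are labels $r(P)\in\R/q\Z$ such that
\[
\sum_e\phi(e)\equiv\sum_Pr(P)\big(\phi(e_P)-a(P)+b(P)\big)
\]
for all integers satisfying (C1) and (C2), where $e_P$ is the band underlying $P$. Comparing coefficients gives:
\begin{enumerate}[label=(R\arabic*)]
\item $r(P)+r(\bar P)=1$;
\item $r(P')=r(P)$ at a regular corner, and $r(P')=-r(P)$ at a fold;
\item the label is $0$ at the foot of a tail to a free component;
\item the labels are opposite at the two feet of a bridge, and at the feet of any two tails going to two components glued to each other.
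\end{enumerate}
By (R2), a face carries at most two labels.

Consider the oriented case, and assume, say, that the erased tails followed $\gamma$. Then a band $P$ opposing $\gamma$ is not on a straight face. The band $Q$ after the next fold follows $\gamma$, and $r(\bar Q)=r(P)+1$. So the bands opposing $\gamma$ carry at least $q$ labels. This gives $q\leq2k$ and $q\leq2F$, a contradiction.

Otherwise, the set of labels is stable under $r\mapsto1-r$ by (R1). It is also stable under $r\mapsto-r$, by (R2) on faces with a fold and by (R3), (R4) on straight faces. An orbit $O$ of these two reflections has $q$ or $2q$ elements. Thus $q\leq2F$, which forces $q>2k$ and $h=0$, so that $F=k+2$. There are at most $4k$ labels, hence $|O|=q$.

\emph{Step 2: counting faces.}
Call the sets $\{r,-r\}\subset O$ \emph{levels}. Suppose $m$ of them have two elements and $m'$ have one, so that $q=2m+m'$. The reflection $r\mapsto1-r$ has $2-m'$ fixed points in $O$, and they lie on distinct levels because $q>2$.

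In a planar four-valent graph, the two sides of an edge belong to distinct faces. So each of these fixed points is the label of two faces. Therefore
\[
k+2=F\geq m+m'+(2-m').
\]
Since $q>2k$, we get $m=k$ and $m'\geq1$, and all faces are accounted for. Each level has exactly one face, except that a level containing a fixed point of $r\mapsto1-r$ has two, both carrying this fixed point.

Consequently each two-element level has a face carrying both its labels, and hence at least two folds. By Lemma \ref{lem:nodes}(iii), these $k$ faces have exactly two folds each, and the two other faces are straight.

A face on a one-element level is straight and alone on its level. By (R4) its boundary component is free, and by (R3) its label is $0$. Hence $m'=1$, $q=2k+1$ and $O=\Z/q\Z$. Name the faces so that $f_i$ has level $\{\pm i\}$ for $0\leq i\leq k$, and $f_{k+1}$ is the straight face with label $-k$. By (R3) and (R4), $f_k$ and $f_{k+1}$ contain glued components, and $f_1,\dots,f_{k-1}$ have no tail.

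\emph{Step 3: recognising a chain.}
By (R1), each band separates $f_i$ from $f_{i+1}$ for some $i$, which we call its index. Going around a node, the label of the bands leaving it drops by $1$ at each fold. A node without regular corner would thus have at least $q>2k$ folds. By Lemma \ref{lem:nodes}(iii), each node is therefore a tree whose bands form two groups, one for each direction.

If the node has $j$ vertices, then $j+1$ strands run from one group to the other, and any two cross at most once. By connectedness there is exactly one crossing between each two consecutive positions. By (R1) and (R2), the two folds facing each other across this crossing have the same level. So they are the two folds of one face $f_i$.

Smooth each crossing so as to join these two folds. We obtain nested legal circles $c_0,\dots,c_k$, where $c_i$ contains the bands of index $i$. Hence $\gamma$ is a chain and $\omega(\gamma)=\sum_i\omega(c_i)$.

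For $1\leq i\leq k$, the sides $c_{i-1}$ and $c_i$ of $f_i$ have labels $i$ and $-i$. By (R4), the tightening only cancels segments of one side against segments of the other. For $i<k$ nothing remains, so $\omega(c_{i-1})=\omega(c_i)$. For $i=k$, what remains has label $k$ by (R4), and its length is the common length $\omega(c_k)$ of the two glued components. So $\omega(c_{k-1})-\omega(c_k)=\omega(c_k)$. This proves \eqref{eq:E}.
\end{proof}

\subsection{The case of chains}

\begin{Lem}\label{lem:chain}
There are finitely many open sets $U_j\subset\Bi$ covering $\E$, and pairs $H_j$, with the following properties. The pair $H_j$ is admissible on $\overline{U_j}$, with constant slope in $\{1,\dots,K\}$. The pairs $H_i$ and $H_j$ spare each other on $\overline{U_i}\cap\overline{U_j}$.
\end{Lem}

\begin{proof}
We may assume that $\gamma$ is a chain, so that $K=2k$. Let $\omega\in\E$, rescaled so that $\omega(c_k)=1$.

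\emph{A model.}
The $c_i$ are long, and they cut $\Sigma$ into pairs of pants with limit boundary lengths $(2,2,0)$ and one with $(2,1,1)$. The minimal subtree of $T$ is dual to a measured foliation with these Dehn--Thurston intersection coordinates, and with twists depending continuously on $\omega$ \cite{FLP,Pau}.

Explicitly, take the cylinder $(\R/2\Z)\times[0,k]$, with abscissa $\theta$ and transverse measure $|\dd\theta|$. Its bottom is the free component $\beta_0$, oriented by increasing $\theta$. Attach a handle of measure zero from $(1,k)$ to $(0,k)$. Let $J$ be the set of $i\in\{1,\dots,k-1\}$ such that $f_i$ is not a disc, and remove a point $p_i$ at height $i$ for each $i\in J$.

Lift $\theta$ to $\R$ and orient $\gamma$ suitably. Then $\gamma$ leaves the handle at $\theta=0$, descends through the heights $i\in J$, climbs back through them, and returns to the handle at $\theta=2k+1$. It makes $i$ turns below height $i$. So for a suitable lift $d_i$ of the abscissa of $p_i$, it crosses height $i$
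\[
\text{downwards in }[d_i,d_i+2],\qquad\text{and upwards in }[d_i+2i,d_i+2i+2].
\]
Any choice of crossing abscissae in these intervals represents $\gamma$, an endpoint meaning that it passes immediately beside $p_i$. The least total variation of $\theta$ is $\omega(\gamma)=2k+1$. Hence there is a choice for which $\theta$ is non-decreasing along $\gamma$.

\emph{Standard arcs.}
For $i\in J\cup\{k\}$, call a simple arc \emph{standard of index $i$} if it consists of two legs joined around $p_i$, or along the handle when $i=k$. We require each leg to avoid the punctures, to have strictly increasing $\theta$, and to spiral to $\beta_0$. Such a path is mapped to a geodesic of $T$. Two lifts of standard arcs which meet share a direction, so all crossings between standard arcs are flat. An arc which is standard at $\omega$ remains so at nearby points of $\E$.

\emph{Choice of an arc.}
Put $d_k=0$ and choose $i\in J\cup\{k\}$ with $d_i$ minimal. Let $\varepsilon>0$ be small.

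Suppose first that $i<k$. From the downward crossing of height $i$ onwards, replace each crossing abscissa by its maximum with $d_i+\varepsilon$. From the upward crossing of height $i$ onwards, replace it by its maximum with $d_i+2i+\varepsilon$. By minimality of $d_i$, the abscissae stay in their intervals and do not exceed $2k+1$. The new representative of $\gamma$ is still monotone, and it avoids a short horizontal segment to the right of $p_i$. If $i=k$, we similarly make all crossing abscissae at least $\varepsilon$, so that $\gamma$ follows the top of the cylinder for a while after the handle.

Let $\alpha$ be the standard arc of index $i$ whose legs move slightly to the right and then descend steeply, inside vertical strips containing no singular leaf and no vertical piece of $\gamma$. It meets $\gamma$ only in these strips, so all its crossings with $\gamma$ are flat. Each leg crosses $\gamma$ exactly $i$ times, from left to right. Thus $(\emptyset,\alpha)$ is admissible at $\omega$, with slope $2i\leq2k$.

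By Lemma \ref{lem:open}, we can cover $\E$ by finitely many compact sets, on each of which one such arc is standard and gives an admissible pair of constant slope. Sufficiently small neighbourhoods $U_j$ of these sets have the required properties.
\end{proof}

\subsection{A covering of the boundary}

\begin{Prop}\label{prop:cover}
There are an open cover $U_1,\dots,U_r$ of $\Bi$ and pairs $H_1,\dots,H_r$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H_j$ is admissible on $U_j$, with constant slope $\sigma_j\in\{1,\dots,K\}$;
\item $H_i$ spares $H_j$ on $U_i\cap U_j$ whenever $i<j$.
\end{enumerate}
\end{Prop}

\begin{proof}
Start with the list given by Lemma \ref{lem:chain}. We extend it in stages, keeping each $H_j$ admissible on $\overline{U_j}$. Let $Y$ be the compact set not yet covered.

For $\omega\in Y$, Proposition \ref{prop:key} gives a central pair $H_\omega$. It is spared at $\omega$ by each earlier $H_j$ with $\omega\in\overline{U_j}$. Choose an open neighbourhood $O_\omega$ which misses the other sets $\overline{U_j}$. By Lemma \ref{lem:open}, we may assume that these sparing relations hold on its closure, and that $H_\omega$ is admissible there with constant slope. By the definition of inductive dimension, we may also require $\dim(Y\cap\partial O_\omega)<\dim Y$.

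Extract a finite cover $O_1,\dots,O_p$ of $Y$. Append the sets $O_j\setminus\bigcup_{i<j}\overline{O_i}$ to the list, with their pairs. They are disjoint, so (ii) still holds. The set left uncovered lies in $\bigcup_j(Y\cap\partial O_j)$, and so has smaller dimension than $Y$. Since $\dim\Bi<\infty$, the process ends.
\end{proof}

\section{Application to the density of lengths}\label{S5}

\subsection{Poles of the Laplace transform}

\begin{Theo}\label{thm:poch}
Let $M=\deg W+1$ and $\Delta(s)=\prod_{j=1}^r(1-e^{2\pi\ii\sigma_js})^M$. Then $\Delta Z$ extends to an entire function of exponential type.
\end{Theo}

\begin{proof}
Cover $\Bi$ by the interiors of finitely many closed boxes, each meeting $\Bi$ inside a chosen $U_j$. We take the boxes to be defined by rational bounds on finitely many coordinates $\log u/\ell_\gamma$. Let $D_j$ be the set of $X\in\B$ with $\ell_\gamma(X)\geq R$ whose coordinates lie in a box assigned to $U_j$. It is closed and semi-algebraic.

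By compactness, for $R$ large, the conclusions of Proposition \ref{prop:bend} hold on every intersection of the $D_j$, for the corresponding pairs in increasing order. Choose smooth functions $\chi_j\colon\B\to[0,1]$ of these coordinates and of $\ell_\gamma$, supported in the interior of $D_j$, with derivatives $O(e^{C\ell_\gamma})$. We choose them so that the interiors of the sets $\{\chi_j=1\}$ cover the complement of a compact set.

For $t\in[0,2\pi M]^r$, define $\Psi_t\colon\B\to\mathcal{R}$ and a $d$-form $\eta_t$ on $\B$ by
\[
\Psi_t(X)=\Phi_{H_r}^{t_r\chi_r(X)}\cdots\Phi_{H_1}^{t_1\chi_1(X)}(X),\qquad
\eta_t=\Psi_t^*\big(e^{-s\mathcal{L}}\,W(y)\,\Omega\big).
\]
Here $\mathcal{L}$ is the branch of the complex length of $\gamma$ which is close to $\ell_\gamma+\ii\sum_j\sigma_jt_j\chi_j$.

We claim that $\int_\B\eta_t=Z(s)$ when $\Re s$ is large. For $t=0$ this is \eqref{eq:int}. The form $e^{-s\mathcal{L}}W\Omega$ is closed, so we apply Stokes' formula to the homotopy $(\Psi_{\tau t})_{0\leq\tau\leq1}$.

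Pairs only use arcs spiralling to long boundary components. So the homotopy maps each face $\{y_i=0\}$ into $\{y_i=0\}$, where $\Omega$ restricts to zero. The composed bendings are semi-algebraic in $X$ and in the sines and cosines of the angles. By (G), the pulled-back form is therefore $O(e^{(C-\Re s)\ell_\gamma})$ in our coordinates. The set $\{\ell_\gamma\leq a\}$ has Euclidean volume $O(e^{Ca})$, so there is no contribution from infinity. This proves the claim.

Let $S_j$ be the shift of $t_j$ by $2\pi$, and put
\[
\eta=\prod_{j=1}^r\big(1-e^{2\pi\ii\sigma_js}S_j\big)^M\eta_t\,\Big|_{t=0}.
\]
Then $\int_\B\eta=\Delta(s)Z(s)$. In the interior of $\{\chi_j=1\}$, the shift $S_j$ does not change the representation. It adds $2\pi\ii\sigma_j$ to $\mathcal{L}$ and $2\pi\ii v_{H_j}$ to $y$. So the $j$-th factor acts there as an $M$-th finite difference of the polynomial $W$, and $\eta$ vanishes.

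Thus $\eta$ is supported in a compact set independent of $s$. Its integral is an entire function which is $O(e^{C|s|})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $Z$ is holomorphic for $\Re s>0$. By Theorem \ref{thm:poch} it is meromorphic on $\C$, with poles of bounded order at points $-\lambda$, $\lambda\in\Lambda_K\cup\{0\}$. The zeros of $\Delta$ are at least $K^{-2}$ apart. Outside the discs of radius $K^{-2}/3$ around them, $|\Delta|$ is bounded below, so $Z(s)=O(e^{C|s|})$.

Define $P_{\gamma,\lambda}$ by
\[
P_{\gamma,\lambda}(\ell)e^{-\lambda\ell}=\Res_{w=-\lambda}Z(w)e^{w\ell}.
\]
These polynomials have bounded degree and coefficients $O(e^{C\lambda})$. So $U(\ell)=\sum_\lambda P_{\gamma,\lambda}(\ell)e^{-\lambda\ell}$ converges absolutely and uniformly for $\ell\geq\ell_0=C+1$. The Laplace transform of $U\mathbf{1}_{[\ell_0,\infty)}$ is
\[
\sum_\lambda\Res_{w=-\lambda}\frac{Z(w)e^{(w-s)\ell_0}}{s-w}.
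\]
It has the same principal parts as $Z$, and it is $O(e^{\ell_0|s|})$ outside the discs.

By the maximum principle, the Laplace transform of $V_\gamma-U\mathbf{1}_{[\ell_0,\infty)}$ is entire of exponential type. It is bounded on the line $\Re s=1$. By the Paley--Wiener--Schwartz theorem, $V_\gamma=U$ almost everywhere outside a compact set. The smallest element of $\Lambda_K$ is $1/K$, which gives the error bound. Finally $P_{\gamma,0}=P_\gamma$ by \eqref{eq:LG}.
\end{proof}

\subsection{Optimality of the exponent}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We have $n\geq2$ or $g\geq2$. So $S_{g,n}$ contains a pair of pants with no glued components and at least one free component. Let $x$ be the length of that component, and $y,z$ the two other lengths. Let $\xi,\zeta$ be the boundary loops of lengths $x,y$, oriented so that $\xi\zeta$ is a figure-eight.

The primitive loop $\gamma=\xi^k\zeta$ has $k$ self-intersections. The trace recursion gives
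\[
2\cosh\frac{\ell_\gamma}{2}=2A_{k+1}(x)\cosh\frac y2+2A_k(x)\cosh\frac z2,\qquad A_j(x)=\frac{\sinh(jx/2)}{\sinh(x/2)}.
\]
Put $\mathcal{Z}(u)=\int_0^\infty(2\cosh(\ell/2))^{-u}V_\gamma(\ell)\,\dd\ell$. If $P_{\gamma,1/(2k)}$ were zero, \eqref{eq:series} would make the continuation of $\mathcal{Z}$ holomorphic at $u=-1/k$. We show that it has a pole there.

Consider a monomial of $W$, of degree $a$ in $x$. If $y$ is fixed, let $J_1(v)=(2\cosh(y/2))^{-v}$. If $y$ is free and occurs with the odd degree $b$, let
\[
J_1(v)=\int_0^\infty\frac{y^b\,\dd y}{(2\cosh(y/2))^{v}}
=b!\Big(\frac2v\Big)^{b+1}+\int_0^\infty y^b\Big(\big(2\cosh\tfrac y2\big)^{-v}-e^{-vy/2}\Big)\dd y .
\]
In both cases $J_1$ extends to $\Re v>-2$, with no pole other than $0$ and with polynomial growth on vertical lines. It is positive for $v>0$. It is also positive at $v=-1$: in the free case $J_1(-1)=2^{b+2}b!$, because $b$ is odd. Define $J_2$ in the same way for $z$.

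Similarly, the function
\[
I(u,v)=\int_0^\infty x^aA_k(x)^{-v}A_{k+1}(x)^{v-u}\,\dd x
\]
equals $a!\,\big(2/(ku-v)\big)^{a+1}$ plus a function which is holomorphic for $\Re(ku-v)>-2$, with polynomial growth on vertical lines. By \eqref{eq:int} and the Mellin--Barnes formula, our monomial contributes to $\mathcal{Z}(u)$ the term
\[
\frac1{2\pi\ii}\int_{\Re v=v_0}\frac{\Gamma(v)\Gamma(u-v)}{\Gamma(u)}\,J_1(u-v)J_2(v)I(u,v)\,\dd v,\qquad0<v_0<\Re u .
\]
Move the contour to $\Re v=-3/2$. The new integral is holomorphic for $\Re u>-3/(2k)$. The residue at $v=0$ is holomorphic at $u=-1/k$, because $k\geq2$. The residue at $v=-1$ is
\[
-u\,J_1(u+1)\,J_2(-1)\,I(u,-1).
\]
It has a pole of order $a+1$ at $u=-1/k$, with positive leading coefficient. The coefficients of $W$ are non-negative, so the poles of highest order cannot cancel.
\end{proof}

\end{document}
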